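\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\alg}[1]{\underline{\textsf{#1}}$^*$}

\begin{document}

\begin{frontmatter}

\title{A short proof of the reduction theorems for symbolic first integrals of planar vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a planar polynomial vector field with a known Riccati, Liouvillian or $k$-Darbouxian first integral. Combot showed that one can decide whether $X$ has a first integral of a lower class, and compute one, unless the given integral is $k$-Darbouxian, has no singularity, and $k\in\{2,3,4,6\}$. We give a short proof, with shorter algorithms. The three reductions rest on one lemma: if the given integral is transcendental and $X$ has a rational first integral, then an explicit linear system, read off from the Schwarzian derivative, has a nonzero solution. The lemma is proved by comparing orders of poles. No bound on the degree of a rational first integral is needed.
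\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $X=(A,B)$ be the vector field of the system
$$\dot x=A(x,y),\qquad \dot y=B(x,y),\qquad A,B\in\QQ[x,y]\ \hbox{ coprime}.$$
If $A=0$ then $x$ is a first integral, so we suppose $A\neq0$ and put
$$b=B/A,\qquad \delta=\partial_x+b\,\partial_y.$$
A \emph{first integral} is a nonconstant analytic germ $\cF$ with $\delta\cF=0$. Following Ch\`eze and Combot \cite{CC}, we distinguish four classes, each encoded by a function $F$. The first integral $\cF$ is
\begin{itemize}
\item \emph{rational} if $\cF=F$, with $F\in\Qb(x,y)$;
\item \emph{$k$-Darbouxian} if $\partial_y\cF=F$, with $F^k\in\Qb(x,y)$;
\item \emph{Liouvillian} if $\partial_y^2\cF=F\,\partial_y\cF$, with $F\in\Qb(x,y)$;
\item \emph{Riccati} if it is a quotient of two solutions of $\partial_y^2\psi=F\psi$, with $F\in\Qb(x,y)$.
\end{itemize}
Each class is contained in the next. The reduction problem asks, given one first integral, whether $X$ has another in a lower class.

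We keep two conventions of \cite{C}. For a given $k$-Darbouxian integral, $k$ is taken minimal. Such an integral \emph{has no singularity} if it stays finite at every point of a general projective line, that is, if $d\cF$ restricts there to an abelian differential of the first kind. We prove the three main results of Combot \cite{C}.

\begin{thm}\label{thmR}
Let a Riccati first integral of $X$ be given by $F\in\QQ(x,y)$. If $X$ has a first integral of a lower class, \alg{ReduceRiccati} computes one. Otherwise it answers ``None''.
\end{thm}

\begin{thm}\label{thmL}
Let a Liouvillian first integral of $X$ be given by $F\in\QQ(x,y)$. If $X$ has a first integral of a lower class, \alg{ReduceLiouvillian} computes one. Otherwise it answers ``None''.
\end{thm}

\begin{thm}\label{thmD}
Let a $k$-Darbouxian first integral $\cF$ of $X$ be given by $F^k\in\QQ(x,y)$. Suppose that $k\notin\{2,3,4,6\}$ or that $\cF$ has a singularity. If $X$ has a rational first integral, \alg{ReduceDarbouxian} computes one. Otherwise it answers ``None''.
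\end{thm}

The stars indicate that the algorithms are simplified along with the proof. They have the same inputs, the same guarantees and the same exception as those of \cite{C}, whose lists of steps we do not re-examine. Their outputs can be taken with coefficients in $\QQ$, so they can be chained to reach the lowest class.

The main difficulty arises when $X$ has a rational first integral $J$, so that $\cF=f(J)$. In \cite{C} this situation is split according to the singularities of $f$, separately for each theorem, and $\deg J$ is bounded by Mason's inequality or by the Riemann--Hurwitz formula. That requires a genus estimate for superelliptic curves, the list of those of genus at most $1$, the monodromy of a Heun equation and Kimura's table. Recently Huang, Liu and Zhang \cite{HLZ} showed that the existence of a rational first integral is decidable with no first integral given. This contains Theorem \ref{thmD} and removes its exception. They resolve the singularities of the foliation and estimate the fibres of $J$ by the Hodge index theorem. They deduce that, above a computable degree, the multiplicities form one of six Euclidean lists, which bounds the twelfth power of an integrating factor.

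The new ingredient here is Lemma \ref{key}. The multiplicities need only be \emph{at least} those of a Euclidean list, the poles of the integrating factor are controlled by the Schwarzian derivative of $\cF$, and when no list applies $\cF$ is algebraic. Small and large degrees are therefore treated alike, and none of the estimates above is needed.

The other ideas have earlier sources. The twelfth power, the six lists, the quotient of two integrating factors and the use of a Lefschetz type theorem in the logarithmic case appear in \cite{HLZ}. The descent to one variable, equation \eqref{W} and the reduction to a torsion problem come from \cite{C}. So do, in substance, the arguments for fields with no rational first integral; compare also \cite{Sca}. The use of symmetric powers is Kovacic's \cite{Kov}, and the least multiplicity of a fibre is borrowed from Campana's orbifold base \cite{Cam}.

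Section \ref{secE} proves the lemma. Sections \ref{secL}, \ref{secR} and \ref{secD} deduce Theorems \ref{thmL}, \ref{thmR} and \ref{thmD}. Section \ref{secX} comments on the excluded case.

\medskip
Notations: $K=\CC(x,y)$, and ``algebraic'' means algebraic over $K$. Subscripts $y$ denote derivatives. The degree of a fraction is the total degree of its numerator minus that of its denominator, and $\deg0=-\infty$. A function $H\ne0$ is \emph{hyperexponential} if $dH/H$ is rational. Germs are moved to a general point when necessary.

\section{A linear system attached to a first integral}\label{secE}

A first integral $T$ satisfies $dT=T_y\,(dy-b\,dx)$. Writing that this form is closed, we see that a function $R\neq0$ equals $T_y^k$ for some first integral $T$ if and only if
\begin{equation}\label{Ek}
\delta R+k\,b_yR=0.
\end{equation}
Let $\cS(T)=l_y-l^2/2$, where $l=T_{yy}/T_y$, be the Schwarzian derivative in $y$. We use the same symbol for functions of one variable. Any two first integrals are locally related by $\cF=f(T)$, and then
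\begin{equation}\label{chain}
\frac{\cF_{yy}}{\cF_y}=\frac{f''}{f'}(T)\,T_y+\frac{T_{yy}}{T_y},\qquad
\cS(\cF)=\cS(f)(T)\,T_y^2+\cS(T).
\end{equation}

We call on two standard algorithms, both also used in \cite{C}.
\begin{itemize}
\item[(A1)] One can compute the rational and the hyperexponential solutions of an integrable system $\partial_xZ=M_1Z$, $\partial_yZ=M_2Z$ with coefficients in $\Qb(x,y)$ \cite{BCEW}. By the Nullstellensatz, such solutions exist with constants in $\Qb$ if they exist with constants in $\CC$.
\item[(A2)] For a differential $\omega\ne0$ on a curve $C$ over $\Qb$, one can decide whether $\lambda\omega=dV/V$ for some $\lambda\in\CC^*$ and $V\in\CC(C)^*$, and if so find such a pair over $\Qb$ \cite{Ris,Tra}. (One scales $\omega$, if possible, so that its residues form a nonzero integral divisor $\Delta$, tests whether $\Delta$ is torsion, writes $n\Delta=\operatorname{div}V$, and checks whether $n\omega=dV/V$.)
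\end{itemize}
We also use four classical facts.
\begin{itemize}
\item[(F1)] A field between $\CC$ and $K$ of transcendence degree $1$ has the form $\CC(J)$ (L\"uroth, Gordan; \cite[Ch.~1]{Sch}).
\item[(F2)] Near a point where $u$ is holomorphic, $\cS(f)=u$ has a holomorphic solution with $f'\neq0$, and the other solutions are its M\"obius transforms. For $u\in\CC(z)$ this defines a monodromy group in $PGL_2(\CC)$. If that group is finite and $u\,dz^2$ has at most double poles on $\PP^1$, then $f$ is algebraic over $\CC(z)$ (Fuchs, Schwarz; \cite[Ch.~10]{Hil}).
\item[(F3)] The group $\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_i^{m_i}=\gamma_1\gamma_2\gamma_3=1\rangle$ is finite for $(m_i)=(2,2,m)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. A finite subgroup of $PGL_2(\CC)$ is cyclic, dihedral, tetrahedral, octahedral or icosahedral, and accordingly has an orbit of $1$, $2$, $4$, $6$ or $12$ points in $\PP^1$ \cite{CM,Kle}.
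\item[(F4)] If a line $L$ meets a reduced curve $\Sigma\subset\PP^2$ transversally and only at smooth points, then $\pi_1(L\setminus\Sigma)\to\pi_1(\PP^2\setminus\Sigma)$ is onto (Zariski; \cite[Ch.~4]{Dim}).
\end{itemize}

Let $\cF$ be the first integral given in any of the three theorems. Then $S=\cS(\cF)$ lies in $\QQ(x,y)$ and is computed from $F$; in the Riccati case $S=-2F$. Write $S=N/Q^2$ with $N,Q\in\QQ[x,y]$, not necessarily coprime, and put
$$E=\left\{R=\frac{P}{Q^{12}}\ :\ P\in\CC[x,y],\ \ \deg P\le\max(6\deg N,\,12\deg Q-12),\ \ \delta R+12\,b_yR=0\right\}.$$
Linear algebra over $\QQ$ gives a basis of this vector space. By \eqref{Ek}, every nonzero element of $E$ defines a Darbouxian first integral.

\begin{lem}\label{key}
Suppose that $X$ has a rational first integral and that $\cF$ is not algebraic. Then $E\neq0$. More precisely, $E$ contains $T_y^{12}$ for a first integral
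$$T=\int^{J}\prod_i(z-z_i)^{-a_i}\,dz,$$
where $J\in K$ is a first integral, the $z_i\in\CC$ are distinct, and $(a_i)$ is one of the lists
$$\begin{array}{ll}
\hbox{algebraic:}&(2),\quad(\tfrac32,\tfrac12);\\[3pt]
\hbox{logarithmic:}&(1,1),\quad(\tfrac12,\tfrac12,1);\\[3pt]
\hbox{elliptic:}&(\tfrac12,\tfrac12,\tfrac12,\tfrac12),\quad(\tfrac23,\tfrac23,\tfrac23),\quad(\tfrac12,\tfrac34,\tfrac34),\quad(\tfrac12,\tfrac23,\tfrac56).
\end{array}$$
\end{lem}

\begin{proof}
\textbf{Descent to one variable.} By (F1), the kernel of $\delta$ in $K$ is a field $\CC(J)$. Write $\cF=f(J)$ and $u=\cS(f)$. By \eqref{chain},
\begin{equation}\label{desc}
S=u(J)\,J_y^2+\cS(J).
\end{equation}
So $u(J)$ lies in $K$ and is killed by $\delta$, whence $u\in\CC(z)$. Replacing $J$ by a M\"obius transform only changes the coordinate in which the quadratic differential $u\,dz^2$ is written. Any finite set of points of $\PP^1$ may thus be assumed to avoid $\infty$.

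Call an irreducible $q\in\CC[x,y]$ \emph{ordinary} if $q_y\neq0$ and $q\nmid Q$. For $c\in\PP^1$, let $n(c)\ge0$ be the order of the pole of $u\,dz^2$ at $c$. Let $m(c)$ be the least multiplicity of an ordinary component of the fibre $J=c$, with $m(c)=\infty$ if there is none. We claim that the local monodromy $\gamma_c$ of $f$ at $c$ satisfies
\begin{equation}\label{loc}
\gamma_c^{m(c)}=1\ \hbox{ if } m(c)<\infty,\qquad\hbox{and that}\qquad n(c)=0\ \hbox{ if } m(c)=1.
\end{equation}
Indeed, take a general point $(x_0,y_0)$ of an ordinary component of multiplicity $m=m(c)$. On the line $x=x_0$ we have $J=c+t^m$ for a local coordinate $t$ at $y_0$. As $S(x_0,y)$ is holomorphic at $y_0$, it is the Schwarzian of a function $g$ which is holomorphic and injective near $y_0$. By \eqref{desc} and the chain rule, $g$ solves $\cS(g)=u$ when regarded as a function of $z=c+t^m$. This solution returns to itself after $m$ turns around $c$. If $m=1$ it is holomorphic and injective near $c$, so $u$ has no pole there.

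\medskip
\textbf{Choice of the list.} We find one of the eight lists and distinct points $z_i$ such that, for each $i$,
\begin{equation}\label{dom}
a_i\le1-\frac1{m(z_i)}\qquad\hbox{or}\qquad1<a_i\le\frac{n(z_i)}2.
\end{equation}
If $n(z_1)\ge4$ for some $z_1$, take $(2)$. If $n(z_1)=3$, there is a second pole $z_2$, because the divisor of $u\,dz^2$ has degree $-4$. Then $m(z_2)\ge2$ by \eqref{loc}, and we take $(\frac32,\frac12)$.

Now let all poles be at most double. The six remaining lists are $a_i=1-1/\ell_i$, where $(\ell_i)$ is one of the Euclidean lists
$$(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$
So it suffices to find points with $m(z_i)\ge\ell_i$. Suppose this is impossible. Then at most three points have $m>1$. Choose three points including these, with multiplicities $m_1\le m_2\le m_3$. Since none of the lists applies, either $m_1=1$ and $m_2<\infty$, or $(m_1,m_2)=(2,2)$ and $m_3<\infty$, or $(m_1,m_2)=(2,3)$ and $m_3\le5$. By \eqref{loc}, $u\,dz^2$ has no pole outside the three points, and the monodromy group of $f$ is finite: in the first case it is generated by one element of finite order, and in the others (F3) applies. By (F2), $\cF=f(J)$ is algebraic, contrary to the hypothesis.

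\medskip
\textbf{Poles of $T_y$.} Make the $z_i$ finite and put $\rho=T_y=J_y\prod(J-z_i)^{-a_i}$. Then $\rho^{12}$ lies in $K$ and solves \eqref{Ek} with $k=12$. Let $v$ be either the order $v_q$ along an irreducible polynomial $q$, or $-\deg$, and write $v(\rho)=v(\rho^{12})/12$. Put
$$\epsilon=-1\ \hbox{ if } v=v_q,\ q_y\ne0;\qquad\epsilon=0\ \hbox{ if } v=v_q,\ q_y=0;\qquad\epsilon=1\ \hbox{ if } v=-\deg.$$
Then $v(h_y)\ge v(h)+\epsilon$ for all $h\in K$, and therefore $v(\cS(J))\ge2\epsilon$. We show that
\begin{equation}\label{val}
v(\rho)\ge\min\bigl(\epsilon,\tfrac12v(S)\bigr),\qquad\hbox{and}\qquad v_q(\rho)\ge0\ \hbox{ for ordinary } q.
\end{equation}

Suppose first that $v(J-z_i)\le0$ for all $i$. These values are then equal. As $\sum a_i=2$, we get $v(\rho)=v(h_y)$ for $h=1/(J-z_1)$. Since $v(h)\ge0$, both inequalities hold.

Otherwise $e=v(J-z_i)>0$ for one index $i$, the other factors have value $0$, and
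$$v(\rho)=v(J_y)-a_ie\ge\epsilon+(1-a_i)e.$$
In the first alternative of \eqref{dom}, this is at least $\epsilon$. For ordinary $q$ it is at least $0$, because $e\ge m(z_i)$. In the second alternative, \eqref{desc} gives
$$2v(\rho)\ge2v(J_y)-n(z_i)e=v\bigl(u(J)J_y^2\bigr)=v\bigl(S-\cS(J)\bigr)\ge\min(v(S),2\epsilon).$$
Here $v$ cannot come from an ordinary $q$: the last inequality would give $v(\rho)\ge-1$, whereas $v(\rho)=e-1-a_ie<-1$. This proves \eqref{val}.

If $q$ is not ordinary, then $\epsilon$ and $\frac12v_q(S)$ are both at least $-v_q(Q)$. Thus \eqref{val} gives $v_q(Q\rho)\ge0$ for every $q$, and $P=(Q\rho)^{12}$ is a polynomial. For $v=-\deg$, \eqref{val} is the required bound on $\deg P$.
\end{proof}

\section{Reduction of Liouvillian first integrals}\label{secL}

Let $\cF$ be Liouvillian, and put $l=\cF_{yy}/\cF_y$. By \eqref{Ek}, the form
$$\eta=\frac{d\cF_y}{\cF_y}=l\,dy-(b_y+bl)\,dx$$
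is rational and known. The equation
\begin{equation}\label{W}
dW+W\eta=dy-b\,dx
\end{equation}
means $d(W\cF_y)=d\cF$, so its solutions are the functions $(\cF+c)/\cF_y$ with $c\in\CC$. Its rational solutions are found by (A1), after multiplying the right hand side by an unknown constant to make the system homogeneous.

\begin{lem}\label{alg}
If the Liouvillian first integral $\cF$ is algebraic, then \eqref{W} has a rational solution.
\end{lem}

\begin{proof}
The conjugates of $\cF/\cF_y$ over $K$ solve \eqref{W}, and so does their mean.
\end{proof}

\noindent\alg{ReduceLiouvillian}\\
\textsf{Input:} $X$, and $F\in\QQ(x,y)$ defining a Liouvillian first integral.\\
\textsf{Output:} An equation for a Darbouxian first integral $T$, or ``None''.
\begin{enumerate}
\item If $E$ contains some $R\ne0$, return $T_y=R^{1/12}$.
\item Let $q_i\in\QQ[x,y]$ be the irreducible factors of the denominators of $\eta$. If the linear system $\eta=\sum r_i\,dq_i/q_i$ has a solution with $r_i\in\QQ$, return $T_y=\prod q_i^{r_i}$.
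\item If \eqref{W} has a rational solution $W$, return $T_y=1/W$.
\item Return ``None''.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmL}]
Step 1 returns a first integral by \eqref{Ek}. Step 2 returns a multiple of $\cF$, and step 3 returns $\log(\cF+c)$. We must show that one of them succeeds when a Darbouxian first integral $T$ exists.

If $X$ has a rational first integral, step 1 or step 3 succeeds, by Lemmas \ref{key} and \ref{alg}. Suppose it has none, and write $\cF=f(T)$. By \eqref{chain}, the function
$$\kappa=\frac{f''}{f'}(T)=\frac{F-T_{yy}/T_y}{T_y}$$
has a power in $K$. It is killed by $\delta$, so it is constant. If $\kappa=0$, then $\eta=dT_y/T_y$ is a $\QQ$-linear combination of forms $dq/q$ with $q$ irreducible over $\CC$. Since $\eta$ is defined over $\QQ$, conjugate polar curves have the same residue, and step 2 succeeds. If $\kappa\ne0$, then $\cF+c$ is a multiple of $e^{\kappa T}$ for some $c$. Hence $(\cF+c)/\cF_y=1/(\kappa T_y)=1/(F-T_{yy}/T_y)$ is rational, and step 3 succeeds.
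\end{proof}

\section{Reduction of Riccati first integrals}\label{secR}

Let $\cS(\cF)=-2F$. The functions $\cF_y^{-1/2}$ and $\cF\cF_y^{-1/2}$ are killed by $\partial_y^2-F$. Let $\mathcal L$ be the twelfth symmetric power of this operator, that is, the monic operator of order $13$ over $\QQ(x,y)$ which kills all products of twelve solutions. Consider the system
\begin{equation}\label{sym}
\mathcal LH=0,\qquad\delta H=6\,b_yH.
\end{equation}
It expresses every derivative of $H$ through $H,\partial_yH,\dots,\partial_y^{12}H$. By \eqref{Ek}, it has the $13$-dimensional space of solutions
\begin{equation}\label{sol}
H=p(\cF)/\cF_y^6,\qquad p\in\CC[w],\quad\deg p\le12.
\end{equation}
It is therefore an integrable system, to which (A1) applies.

\medskip
\noindent\alg{ReduceRiccati}\\
\textsf{Input:} $X$, and $F\in\QQ(x,y)$ defining a Riccati first integral.\\
\textsf{Output:} An equation for a Darbouxian or Liouvillian first integral $T$, or ``None''.
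\begin{enumerate}
\item If $E$ contains some $R\ne0$, return $T_y=R^{1/12}$.
\item If \eqref{sym} has a hyperexponential solution $H$, return $T_{yy}=-\frac{H_y}{6H}\,T_y$.
\item Return ``None''.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmR}]
Both outputs define first integrals by \eqref{Ek}, with $T_y=H^{-1/6}$ in step 2. Suppose that $X$ has a first integral $T$ of a lower class, which is then Liouvillian, and that $E=0$. We must find a hyperexponential function of the form \eqref{sol}.

\medskip
\textbf{When $X$ has a rational first integral.} By Lemma \ref{key}, $\cF$ is algebraic. Its conjugates over $K$ are first integrals with the same Schwarzian, so by \eqref{chain} they are M\"obius transforms of $\cF$. Thus $K(\cF)/K$ is Galois, and its group acts on $\cF$ through a finite group $\Gamma\subset PGL_2(\CC)$. By (F3), $\Gamma$ preserves an effective divisor of degree $12$ on $\PP^1$. This is the divisor of a tensor $p(w)\,(dw)^{-6}$ with $\deg p\le12$, which each element of $\Gamma$ multiplies by a constant. So the conjugates of $H=p(\cF)/\cF_y^6$ are constant multiples of $H$, and $dH/H$ is rational.

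\medskip
\textbf{When $X$ has none.} Write $\cF=f(T)$. We may arrange that $\cS(f)$ is constant. Indeed, $U=S-\cS(T)=\cS(f)(T)\,T_y^2$ lies in $K$. If $U=0$, then $\cS(f)=0$. If not, $U$ solves \eqref{Ek} with $k=2$, and we replace $T$ by a first integral with $T_y^2=U$. For the new $T$ and $f$, the function $\cS(f)(T)=(S-\cS(T))/T_y^2$ lies in $K$ and is killed by $\delta$, so it is constant.

A function with constant Schwarzian is a M\"obius transform of $z$ or of some $e^{\kappa z}$. Hence $f'=p(f)$ for a polynomial $p$ of degree at most $2$. Then $p(\cF)^6/\cF_y^6=T_y^{-6}$ is hyperexponential and of the form \eqref{sol}.
\end{proof}

\section{Reduction of $k$-Darbouxian first integrals}\label{secD}

Now $d\cF=F\,(dy-b\,dx)$ with $F^k\in\QQ(x,y)$. In particular $\cF$ is Liouvillian, and \eqref{W} is available with $\eta=dF/F$.

Let $\Sigma\subset\PP^2$ be the reduced curve formed by the line at infinity, the zeros of $A$, and the zeros and poles of $F^k$. The germ $\cF$ continues analytically along every path outside $\Sigma$. Choose a line $L$ over $\QQ$ which is not invariant by $X$ and meets $\Sigma$ as in (F4). These conditions hold for a general line and can be tested. In a coordinate $t$ on $L$, the form $d\cF$ restricts to $\omega=g\,dt$ with $g^k\in\QQ(t)^*$. Let $C$ be the smooth projective curve with function field $\Qb(t,g)$.

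\medskip
\noindent\alg{ReduceDarbouxian}\\
\textsf{Input:} $X$, $k$, and $F^k\in\QQ(x,y)$ defining a $k$-Darbouxian first integral $\cF$.\\
\textsf{Output:} A rational first integral, ``None'', or (in the excluded case only) ``Not handled''.
\begin{enumerate}
\item If $R^k/F^{12k}$ is nonconstant for some $R$ in a basis of $E$, return it.
\item If \eqref{W} has a rational solution $W$, return $(WF)^k$.
\item If $k\le2$, use (A2) to look for $\lambda\ne0$ and $V$ with $\lambda\omega=dV/V$ on $C$. If a pair is found and the system
\begin{equation}\label{Y}
\delta Y=0,\qquad Y_{yy}=\frac{F_y}{F}\,Y_y+\lambda^2F^2\,Y
\end{equation}
has a rational solution $Y\ne0$, return $Y$.
\item If $k\in\{2,3,4,6\}$ and $\cF$ has no singularity, return ``Not handled''. Otherwise return ``None''.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmD}]
In step 1, $R^k$ and $F^{12k}$ solve the same equation of type \eqref{Ek}, so their quotient is killed by $\delta$. Step 2 returns $(\cF+c)^k$. The solutions of \eqref{Y} are the linear combinations of $e^{\lambda\cF}$ and $e^{-\lambda\cF}$, so (A1) applies and no nonzero solution is constant. Every function returned is thus a rational first integral.

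Suppose that $X$ has a rational first integral and that steps 1 and 2 fail. By Lemma \ref{alg}, $\cF$ is not algebraic, so Lemma \ref{key} gives $T$ with $T_y^{12}\in E$. The failure of step 1 means that $E\subset\CC F^{12}$. Hence $d\cF$ is a constant multiple of $dT$. There are three cases, according to the list $(a_i)$.

\medskip
\textbf{When the list is algebraic.} Up to an affine map, $T$ is $1/(J-z_1)$ or $\sqrt{(J-z_2)/(J-z_1)}$. This is impossible, as $\cF$ is not algebraic.

\medskip
\textbf{When the list is elliptic.} All $a_i$ are less than $1$ and their sum is $2$, so $\int\prod(z-z_i)^{-a_i}dz$ converges at every point of $\PP^1$. Thus $\cF$ has no singularity. Moreover $k$ divides the common denominator of the $a_i$, which is $2$, $3$, $4$ or $6$. Finally $k\neq1$, because a nonzero rational form on a line has a pole. This is the case excluded in the theorem.

\medskip
\textbf{When the list is logarithmic.} After a M\"obius change of $J$, and up to an affine map, $T$ is $\log J$ or $\log(J+\sqrt{J^2-1})$. So $k\le2$, and $e^{\mu\cF}$ is algebraic for some $\mu\in\CC^*$. The restriction of $e^{\mu\cF}$ to $L$ is algebraic over $\CC(C)$, say of degree $n$, and its norm has logarithmic differential $n\mu\omega$. Step 3 therefore finds a pair $(\lambda,V)$. Both $\lambda\omega$ and $n\mu\omega$ have integer residues, not all zero. Hence $\lambda/\mu\in\QQ$, and $e^{\lambda\cF}$ is algebraic.

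If $C\to L$ has degree $2$, its involution $\sigma$ changes $\omega$ into $-\omega$. Then $V\sigma(V)$ is constant, and we scale $V$ to make it $1$. Whether the degree is $1$ or $2$, $V+1/V$ is now a rational function on $L$. Choose the additive constant of $\cF$ so that $e^{\lambda\cF}$ restricts to $V$ near a point of $L\setminus\Sigma$, and put
$$Y=e^{\lambda\cF}+e^{-\lambda\cF}.$$
Continuation along a loop in $L\setminus\Sigma$ gives a first integral with the same restriction to $L$ as $Y$. Since $L$ is not invariant, that first integral is $Y$ itself. By (F4), $Y$ is single valued on $\PP^2\setminus\Sigma$. It is also algebraic, hence rational, and step 3 succeeds.
\end{proof}

\begin{prop}
The outputs of the three algorithms can be taken with coefficients in $\QQ$.
\end{prop}

\begin{proof}
The space $E$ has a basis over $\QQ$, so only $W$, $G=-H_y/(6H)$ and $Y$ need attention. By \eqref{Ek}, a rational function $G$ defines a Liouvillian first integral exactly when $G\,dy-(b_y+bG)\,dx$ is closed. This condition and \eqref{W} are affine equations defined over $\QQ$, so we may replace $G$ and $W$ by the means of their Galois conjugates. Finally, write $Y=\sum\alpha_jY_j$, with $Y_j\in\QQ(x,y)$ and algebraic numbers $\alpha_j$ linearly independent over $\QQ$. Each $Y_j$ is killed by $\delta$, and one of them is not constant.
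\end{proof}

\section{The resistant case}\label{secX}

Suppose that the answer is ``Not handled''. The proof above shows that a rational first integral can then exist only if $\cF$ is, up to an affine map, one of the four elliptic integrals $T$ of Lemma \ref{key}. This is the case left open in \cite[Section 5]{C}, where it is illustrated by a family of Lins Neto \cite{LN}. It is settled in \cite{HLZ} by computing endomorphisms of an abelian variety; see \cite[Section 10]{SOW} for the analogous question on a curve. We do not simplify that part, and Theorems \ref{thmR}--\ref{thmD} do not depend on it.

\medskip
\noindent\textbf{An example where the linear system suffices}\\
Step 1 may succeed even in the excluded case. Adapting an example of \cite[Section 5]{C}, take
$$\dot x=3x(x+1),\qquad\dot y=-y(2x+3),\qquad F^3=\frac{27x^3(x+1)}{q^2},\qquad q=x^3y^3-x-1.$$
Here $\cF=\int^J(z(z-1))^{-2/3}dz$ with $J=x^3y^3/(x+1)$, so $k=3$ and there is no singularity. Since $F_y/F=-2q_y/(3q)$, we may take $Q=q$. The space $E$ contains $R=(q_y/q)^{12}$, which comes from $T=\log(J-1)$. The quotient $R/F^{12}=J^8/(J-1)^4$ is not constant, so step 1 returns a rational first integral.

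\section{Conclusion}

The three reductions begin with the same linear system. Beyond it they need only closed form solutions of linear differential systems, a computation of residues, and one torsion test on a curve of degree at most $2$ over a line. The exceptional values $k=2,3,4,6$ appear as the denominators of the four elliptic lists in Lemma \ref{key}. The algorithms were arranged to keep the proof short. They have not been implemented, and we make no claim about their running time compared with those of \cite{C}.

\end{document}
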